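\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Fact}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{Question*}{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ori}{or}

\title{A geometric criterion for the multiplicities of degenerate principal series representations}
\author{Claude}
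\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a parabolic subgroup and $H$ an arbitrary algebraic subgroup of a real reductive group $G$. We prove that the degenerate principal series induced from $Q$ have finite multiplicity in every space of sections of prescribed growth on $G/H$ if and only if only finitely many $H$-orbits on $G/Q$ are orientable in a twisted sense. By an example of T.~Tauchi, the growth condition cannot be omitted. We show that orientability cannot be omitted either: there are subgroups with infinitely many orbits on $G/Q$ for which all $Q$-series representations have finite multiplicity. This answers a question of Tauchi. We also prove that if $G$ and $H$ are split, then finitely many real orbits force finitely many complex orbits, and hence finite multiplicities.
\end{abstract}
{\bf MSC2020;} primary 22E46; secondary 22E45, 46F10, 14L30.

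\section{Introduction}

Let $G$ be the group of real points of a connected reductive algebraic group $G_\C$ defined over $\R$. Let $Q$ be a parabolic subgroup of $G$, and let $H$ be an algebraic subgroup, with Zariski closure $H_\C$. We put $X=G/Q$ and $X_\C=G_\C/Q_\C$. A finite-dimensional representation of a subgroup of $G$ is called \emph{algebraic} if its matrix coefficients are restrictions of regular functions on $G_\C$. We write $C^\infty(G/H,\tau)$ for the space of smooth sections of the vector bundle associated to $\tau$, and $I(\eta):=C^\infty(G/Q,\eta)$. All intertwining operators are continuous.

\begin{Definition}[{\cite{Kob,T1}}]
An irreducible Casselman--Wallach representation of $G$ belongs to the \emph{$Q$-series} if it is a subquotient of $I(\eta)$ with $\dim\eta<\infty$. We consider three conditions:
\begin{enumerate}[(i$_Q$)]
\item $\dim\Hom_G(\pi,C^\infty(G/H,\tau))<\infty$ for every $\pi$ in the $Q$-series and every irreducible algebraic representation $\tau$ of $H$.
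\item $H$ has an open orbit on $X$.
\item $H$ has finitely many orbits on $X$.
\end{enumerate}
\end{Definition}

When $Q$ is minimal these conditions are equivalent. This is the finite multiplicity theorem of T.~Kobayashi and T.~Oshima \cite{KO}, combined with the finiteness theorem for orbits \cite{Bien,KSch}. For general $Q$, condition (iii$_Q$) is strictly stronger than (ii$_Q$), and the following is known.

\begin{Fact}\label{known}
\begin{enumerate}[(1)]
\item (i$_Q$) implies (ii$_Q$) \cite[Corollary 6.8]{Kob}.
\item (iii$_Q$) does not imply (i$_Q$) \cite[Theorem 1.8]{T1}; see also \cite{Och}.
\item (i$_Q$) implies that only finitely many orbits carry an $H$-invariant orientation \cite{T2,T4}.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{complex}
Suppose that $H_\C$ has finitely many orbits on $X_\C$. Then (i$_Q$) holds, even for all finite-dimensional $\tau$ \cite[Section 1.1]{AG}. Moreover, there is a constant $C$ such that
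\[
\dim\Hom_G(I(\eta),C^\infty(G/H,\tau))\le C\dim\eta\,\dim\tau
\]
for all finite-dimensional $\eta$ and $\tau$ \cite[Section 1.3]{T3}.
\end{Fact}

These results leave the following open; see \cite[Question 1]{T3} and the first open question of \cite{AG}.

\begin{Question*}
Does (i$_Q$) imply (iii$_Q$)? Is there a geometric condition that is both necessary and sufficient for finiteness of multiplicities, as there is for minimal $Q$?
\end{Question*}

We answer the first question negatively. We answer the second affirmatively, for every $H$, for the multiplicities of the representations $I(\eta)$ at each fixed rate of growth.

Let $\X(Q)$ and $\X(H)$ be the groups of continuous characters of $Q$ and $H$ that are trivial on unipotent elements. For $x=gQ$ and $h$ in the stabilizer $H_x$, we put
\[
\chi_x(h):=\chi(g^{-1}hg),\qquad \ori_x(h):=\sgn\det\bigl(h:T_x(Hx)\to T_x(Hx)\bigr).
\]

\begin{Definition}\label{orientable}
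Let $\chi\in\X(Q)$ and $\psi\in\X(H)$. The orbit $Hx$, or the point $x$, is \emph{$(\chi,\psi)$-orientable} if the character $\chi_x^{-1}\,\psi\,\ori_x$ of $H_x$ is algebraic.
\end{Definition}

Note that the sign character of $\R^\times$ is not algebraic.

Fix an algebraic norm $\|\cdot\|$ on $G$ with $\|g^{-1}\|=\|g\|\ge1$. We regard sections as $\tau$-valued functions on $G$. Let $C^\infty_r(G/H,\tau)$ be the space of smooth sections $f$ with $f(g)=O(\|g\|^r)$. Every intertwining operator from a Casselman--Wallach representation to $C^\infty(G/H,\tau)$ takes values in one of these subspaces.

\begin{Theorem}\label{A}
For any $(G,H,Q)$ and any $(\chi,\psi)\in\X(Q)\times\X(H)$, the following three conditions are equivalent:
\begin{enumerate}[(a)]
\item $\dim\Hom_G\bigl(I(\eta\otimes\chi),C^\infty_r(G/H,\tau\otimes\psi)\bigr)<\infty$ for all $r$ and all algebraic representations $\eta$ of $Q$ and $\tau$ of $H$.
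\item $\Hom_G\bigl(I(\eta\otimes\chi),C^\infty(G/H,\tau\otimes\psi)\bigr)$ has at most countable dimension for all algebraic $\eta$ and $\tau$.
\item Only finitely many $H$-orbits on $X$ are $(\chi,\psi)$-orientable.
\end{enumerate}
If (c) fails, then for some algebraic character $\eta$ and some irreducible algebraic $\tau$ there are uncountably many linearly independent intertwining operators whose kernels are measures.
\end{Theorem}

Since $I(\eta\otimes\chi)$ has finite length, (i$_Q$) implies (c) for $\psi=1$ and every $\chi$. This contains (1) and (3) of Fact \ref{known}; see Remark \ref{test}. For the flag varieties studied in \cite{T1}, the criterion covers all irreducible subquotients.

\begin{Corollary}\label{proj}
Let $G=SL(N,\R)$ with $N\ge3$, and $X=\R\PP^{N-1}$. The following are equivalent:
\begin{enumerate}[(1)]
\item Every representation in the $Q$-series has finite multiplicity in $C^\infty_r(G/H,\tau)$ for all $r$ and all algebraic $\tau$.
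\item For every $\chi$, only finitely many $H$-orbits on $X$ are $(\chi,1)$-orientable.
\end{enumerate}
\end{Corollary}

By Fact \ref{known} (2), the growth condition cannot be removed from (a). The next theorem shows that orientability cannot be removed from (c).

\begin{Theorem}\label{B}
Condition (i$_Q$) does not imply (iii$_Q$). More precisely, let $G=SL(N,\R)$ and $X=\R\PP^{N-1}$.
\begin{enumerate}[1)]
\item For $N=6$, there is a reductive algebraic subgroup $H$ that has infinitely many orbits on $X$ and satisfies (i$_Q$).
\item For $N=52$, there is an algebraic subgroup $H$ that has infinitely many orbits on $X$ and satisfies
\[
\dim\Hom_G(\pi,C^\infty(G/H^\circ,\tau))<\infty
\]
for every $\pi$ in the $Q$-series and every finite-dimensional representation $\tau$ of the identity component $H^\circ$.
\end{enumerate}
\end{Theorem}

The first example depends on $\tau$ being algebraic. The second shows that the implication is not restored by admitting more finite-dimensional $\tau$. All six implications among the three conditions are now decided: for general $Q$, the only valid ones are
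\[
({\rm i}_Q)\ \Longrightarrow\ ({\rm ii}_Q)\ \Longleftarrow\ ({\rm iii}_Q).
\]

The subgroup constructed in \cite{T1} has finitely many real orbits and infinitely many complex orbits, and its maximal torus is compact. Our last theorem shows that a non-split torus is unavoidable in such an example. We call a real algebraic group, reductive or not, \emph{split} if it has a maximal torus that is split over $\R$.

\begin{Theorem}\label{C}
Suppose that $G$ and $H$ are split. If $H$ has finitely many orbits on $X$, then $H_\C$ has finitely many orbits on $X_\C$. In particular, for split pairs (iii$_Q$) implies (i$_Q$) and the uniform bound of Fact \ref{complex}.
\end{Theorem}

\begin{Corollary}\label{solv}
Suppose that $G$ and $H$ are split and that $H_\C$ is connected and solvable. Then (iii$_Q$) holds if and only if every representation in the $Q$-series has finite multiplicity in $C^\infty(G/H,\tau)$ for all finite-dimensional $\tau$.
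\end{Corollary}

\begin{Remark}
We point out two limits of Theorem \ref{A}. It separates countable from uncountable multiplicity, but it does not decide whether a countable multiplicity is finite; Theorem \ref{C} and Corollary \ref{contract} give sufficient conditions for that. Also, for general $G$, its upper bound applies to $I(\eta\otimes\chi)$ and its quotients. We do not prove it for all irreducible subquotients.
\end{Remark}

The upper bound in Theorem \ref{A} uses Bruhat's transverse symbols \cite{Bruhat,KV}, together with the rigidity of Levi factors of stabilizers, which goes back to Richardson \cite{Ric}. The lower bound combines integration over orbits, as in \cite{T2,T4}, with twisting by finite-dimensional representations, as in \cite[Section 3]{KO}.

In Section \ref{kernels} we translate the problem into one about distributions. Section \ref{strata} studies how orientability varies in a family of orbits. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{proofA}, \ref{proofB} and \ref{proofC}, respectively.

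\section{Reduction to distribution kernels}\label{kernels}

Let $\eta$ and $\tau$ be finite-dimensional representations of $Q$ and $H$. The formula $(Tf)(g)=\ell(g^{-1}f)$ defines a bijection
\begin{equation}\label{Frob}
\Hom_G(I(\eta),C^\infty(G/H,\tau))\simeq\Hom_H(I(\eta),\tau),\qquad T\leftrightarrow\ell;
\end{equation}
see \cite[Proposition 3.2]{KS}. The kernel $\ell$ is an invariant vector-valued distribution on $X$. It has \emph{order at most $k$} if it is continuous for the $C^k$-norm. As $X$ is compact, every kernel has finite order.

\begin{Lemma}\label{growth}
For every $k$ there is $r$ such that $T$ takes values in $C_r^\infty(G/H,\tau)$ whenever $\ell$ has order at most $k$. Conversely, for every $r$ there is $k$ such that $\ell$ has order at most $k$ whenever $T$ takes values in $C_r^\infty(G/H,\tau)$.
\end{Lemma}

\begin{proof}
The first assertion follows from the estimate $\|gf\|_{C^k}\le C\|g\|^{r}\|f\|_{C^k}$, valid for a suitable $r=r(k)$.

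For the second, let $f_1,\dots,f_p$ generate the Harish-Chandra module of $I(\eta)$, and let $\mathcal S(G)$ be the Schwartz algebra. By the Casselman--Wallach theorem \cite[Section 1]{BK}, the map
\[
\mathcal S(G)^p\to I(\eta),\qquad(\phi_i)\mapsto\sum_i\int_G\phi_i(g)\,gf_i\,dg
\]
is surjective, hence open. So, given $r$, there are $k$ and $C$ such that each $f$ has a preimage with $\sum_i\int_G|\phi_i(g)|\,\|g\|^r dg\le C\|f\|_{C^k}$. If $\ell(gf_i)=O(\|g\|^r)$ for all $i$, it follows that $\ell(f)=O(\|f\|_{C^k})$.
\end{proof}

On projective spaces, subquotients cause no additional difficulty.

\begin{Lemma}\label{quot}
Let $G=SL(N,\R)$ with $N\ge3$, and $X=\R\PP^{N-1}$. Every $\pi$ in the $Q$-series is a quotient of $I(\chi)\otimes F\simeq I(F|_Q\otimes\chi)$ for some $\chi\in\X(Q)$ and some finite-dimensional representation $F$ of $G$.
\end{Lemma}

\begin{proof}
If $\dim\pi<\infty$, take $F=\pi$ and let $I(\chi)$ be the space of densities. So let $\pi$ be an infinite-dimensional subquotient of $I(\eta)$, with $\eta$ irreducible. Up to a common shift, the infinitesimal character of $I(\eta)$ is a multiset $\{a,b_1,\dots,b_{N-1}\}$, where $b_1>\dots>b_{N-1}$ are integers. These integers are consecutive exactly when $\dim\eta=1$.

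Call an infinitesimal character \emph{special} if it has the form $\{a,N-1,\dots,2,1\}$ with $a\notin\Z$ or $a\in\{1,\dots,N-1\}$. If $\eta'$ is irreducible and $I(\eta')$ has special infinitesimal character, then $\dim\eta'=1$. In this case $I(\eta')$ is irreducible. Indeed, a reducible $I(\chi)$ has a finite-dimensional constituent \cite{vDM}, so its infinitesimal character is regular and integral.

We claim that some translation functor sends $\pi$ to a nonzero module with special infinitesimal character. We use the standard properties of these functors; see \cite[Chapter 7]{Vogan} and \cite[Kapitel 5]{Jantzen}.
\begin{itemize}
\item If $a\notin\Z$, or if $a=b_j$ for some $j$, there is a special character in the same facet, and translation to it is an equivalence.
\item Otherwise the infinitesimal character is regular and integral. Each wall of the dominant chamber contains a special character lying on no other wall. An irreducible module killed by translation to every wall is finite-dimensional, so $\pi$ survives one of these translations.
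\end{itemize}

Thus, for some $F$, the module $\pi\otimes F^\vee$ has a nonzero summand with special infinitesimal character. This summand is a subquotient of $I(\eta\otimes F^\vee|_Q)$, so all its constituents have the form $I(\chi)$. Taking an irreducible submodule, we obtain a nonzero map $I(\chi)\otimes F\to\pi$, which is surjective by the Casselman--Wallach theorem.
\end{proof}

\section{Stratification of the flag variety}\label{strata}

\begin{Lemma}\label{strat}
There is a chain $\emptyset=X_\C^0\subset\dots\subset X_\C^n=X_\C$ of closed $H_\C$-stable subvarieties defined over $\R$ such that each $Z_\C=X_\C^i\setminus X_\C^{i-1}$ is smooth of pure dimension and has the following properties:
\begin{enumerate}[(1)]
\item The projection $\{(h,z)\in H_\C\times Z_\C: hz=z\}\to Z_\C$ is smooth.
\item The dimension of $(H_\C)_z$, the dimension of its unipotent radical, and the number of its connected components do not depend on $z\in Z_\C$.
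\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Y$ be a nonempty closed stable subvariety defined over $\R$. Choose an irreducible component of $Y$. The stabilizers form a group scheme over it. In characteristic zero the generic fiber is smooth, and its unipotent radical is defined over the function field. Spreading out, we obtain (1) and (2) on a nonempty smooth open subset of this component that meets no other component. Let $Z_\C$ be the union of the translates of this subset under $H_\C$ and complex conjugation. Now continue with $Y\setminus Z_\C$, and use Noetherian induction.
\end{proof}

We call the sets $Z=Z_\C\cap X$ the \emph{strata}. They are manifolds with finitely many connected components. A stratum is \emph{rigid} if its orbits are open in it; it then consists of finitely many orbits. In a non-rigid stratum, every nonempty open subset meets uncountably many orbits.

\begin{Lemma}\label{local}
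Let $x$ be a point of a stratum $Z$.
\begin{enumerate}[(1)]
\item Every $h\in H_x$ extends to a smooth map $s\mapsto h(s)\in H_s$ on a neighborhood of $x$ in $Z$.
\item $(H_\C)_x$ acts trivially on $T_xZ_\C/T_x(H_\C x)$.
\item The set of pairs $(\chi,\psi)$ for which $x$ is $(\chi,\psi)$-orientable is locally constant as a function of $x\in Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (1), and its holomorphic analogue on $Z_\C$, follow from Lemma \ref{strat} (1). Differentiating $h(s)s=s$ at $x$ in the direction $v$ gives $hv-v\in T_x(H_\C x)$. This proves (2).

For (3), let $M_\C$ be a Levi subgroup of $(H_\C)_x$ defined over $\R$, and let $M$ be its group of real points. The fixed locus of $M_\C$ in $Z_\C$ is smooth. By (2) and complete reducibility, it is transverse to the orbit at $x$. Hence every point of $Z$ near $x$ is $H$-conjugate to a real point $y$ near $x$ that is fixed by $M_\C$.

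The reductive group $M_\C$ embeds in the quotient of $(H_\C)_y$ by its unipotent radical. By Lemma \ref{strat} (2), the two groups have the same dimension and the same number of components. So $M_\C$ is a Levi subgroup of $(H_\C)_y$. The character $\chi_y^{-1}\psi\ori_y$ is trivial on unipotent elements. It is therefore algebraic if and only if its restriction to $M$ is algebraic.

It remains to see that this restriction does not depend on $y$. For $\ori_y$ this holds by continuity, since the spaces $T_y(Hy)$ form an $M$-equivariant vector bundle on the fixed locus. Next, the tangent space at $x$ to the fixed locus of $M_\C$ in $X_\C$ is the image of $\mathfrak g_\C^{M_\C}$. So $y=gx$ for some $g\in G$ that centralizes $M$, and $\chi_y=\chi_x$ on $M$.
\end{proof}

\begin{Lemma}\label{vanish}
Let $\W$ be an $H$-equivariant vector bundle on a stratum $Z$. If $\W_x^{H_x}=0$, then every invariant generalized section $u$ of $\W$ vanishes near $x$.
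\end{Lemma}

\begin{proof}
Choose a small submanifold $\Sigma\ni x$ of $Z$ transverse to the orbit, so that the action map $a:H\times\Sigma\to Z$ is a submersion. The action identifies $a^*\W$ with $H\times\W|_\Sigma$. By invariance, $a^*u=1\otimes u_\Sigma$ for a generalized section $u_\Sigma$ on $\Sigma$.

Let $h(s)\in H_s$ depend smoothly on $s\in\Sigma$. Then $a$ is invariant under the diffeomorphism $(g,s)\mapsto(gh(s),s)$, and hence $h(s)u_\Sigma=u_\Sigma$. Choose $h_1,\dots,h_m\in H_x$ with no nonzero common fixed vector in $\W_x$, and extend them by Lemma \ref{local} (1). The bundle map $(h_i(s)-1)_i:\W\to\W^m$ is injective near $x$, so it has a smooth left inverse there. Since it kills $u_\Sigma$, we get $u_\Sigma=0$ near $x$.
\end{proof}

\begin{Remark}\label{test}
By Lemma \ref{local} (3), condition (c) of Theorem \ref{A} holds if and only if no point of a non-rigid stratum is $(\chi,\psi)$-orientable. It is enough to test one point in each connected component of these strata, so (c) is a finite check. If (c) fails, then uncountably many orbits are $(\chi,\psi)$-orientable.

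For example, suppose that $H$ has no open orbit. Then there is an open non-rigid stratum. By Lemma \ref{local} (2), its points are $(\chi,1)$-orientable for $\chi=\sgn\det({\rm Ad}_{\mathfrak g/\mathfrak q})$, so (c) fails for this pair.
\end{Remark}

\section{Proof of Theorem \ref{A}}\label{proofA}

We fix $(\chi,\psi)$, and say ``orientable'' for ``$(\chi,\psi)$-orientable''. Let $\eta$ and $\tau$ be algebraic. For $x\in X$ we define two representations of $H_x$:
\[
N_x:=T_xX/T_x(Hx),\qquad
E_x:=\Hom\bigl((\eta\otimes\chi)_x,\tau\otimes\psi\bigr)\otimes|\det T_x(Hx)|^{-1}.
\]
Since $|\det|=\sgn\det\cdot\det$, the representation $E_x$ is the tensor product of $\chi_x^{-1}\psi\ori_x$ with an algebraic representation.

\begin{Proposition}\label{upper}
Suppose that there are only finitely many orientable orbits, with representatives $x_1,\dots,x_p$. Then the elements of $\Hom_H(I(\eta\otimes\chi),\tau\otimes\psi)$ of order at most $k$ form a space of dimension at most
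\begin{equation}\label{bound}
\sum_{i=1}^p\sum_{j=0}^k\dim\bigl(S^j(N_{x_i})\otimes E_{x_i}\bigr)^{H_{x_i}}.
\end{equation}
\end{Proposition}

\begin{proof}
Filter this space by the condition that the support lie in $X_\C^i\cap X$. Refine the filtration by the transverse order $j\le k$ along the corresponding stratum $Z$. The transverse symbol \cite{Bruhat,KV} embeds each graded piece in the space of invariant generalized sections of the bundle $\W$ on $Z$ with fibers
\[
\W_x=S^j(T_xX/T_xZ)\otimes\Hom\bigl((\eta\otimes\chi)_x,\tau\otimes\psi\bigr)\otimes|\det T_xZ|^{-1}.
\]
By Lemma \ref{local} (2), we have $\W_x\simeq S^j(T_xX/T_xZ)\otimes E_x$.

If $\W_x^{H_x}\ne0$, then the inverse of $\chi_x^{-1}\psi\ori_x$ occurs in an algebraic representation of $H_x$, so $x$ is orientable. By Remark \ref{test}, non-rigid strata have no orientable points. By Lemma \ref{vanish}, they contribute nothing.

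A rigid stratum is a finite union of open orbits. On such an orbit $Hx$, the invariant generalized sections of $\W$ are identified with $\W_x^{H_x}=(S^j(N_x)\otimes E_x)^{H_x}$. This space vanishes unless $x$ is orientable.
\end{proof}

Call an orbit $Hx$ \emph{contracting} if it is open, or if there is an algebraic homomorphism $\R^\times\to H_x$ all of whose weights on $N_x$ are positive. For such an orbit, $(S^j(N_x)\otimes E_x)^{H_x}=0$ for large $j$. So \eqref{bound} gives the following.

\begin{Corollary}\label{contract}
If there are finitely many orientable orbits and all of them are contracting, then $\Hom_H(I(\eta\otimes\chi),\tau\otimes\psi)$ is finite-dimensional for all algebraic $\eta$ and $\tau$.
\end{Corollary}

For the converse direction, let $\LL$ be the anticanonical bundle of $X_\C$. It is ample, and it corresponds to an algebraic character $\lambda$ of $Q$.

\begin{Proposition}\label{lower}
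Let $O=Hx$ be orientable. Then there exist an integer $m\ge0$, an irreducible algebraic representation $\tau$ of $H$, and a nonzero element of $\Hom_H(I(\lambda^{-m}\otimes\chi),\tau\otimes\psi)$ given by integration against a finite vector-valued measure carried by $O$.
\end{Proposition}

\begin{proof}
Let $\LL_\chi$ be the line bundle on $X$ associated to $\chi$, and $\Omega_O$ the density bundle of $O$. By assumption, $H_x$ acts on the fiber of
\[
\mathcal A:=\LL_\chi^{-1}\otimes\Omega_O\otimes\psi
\]
by an algebraic character. Hence $\mathcal A$ extends to an equivariant algebraic line bundle on the quotient $O'$ of $H_\C$ by the Zariski closure of $H_x$. The map $O'\to X_\C$ is finite onto the locally closed orbit $H_\C x$, so the pull-back of $\LL$ to $O'$ is ample. Thus, for some $m_0\ge0$, the bundle $\mathcal A\otimes\LL^{m_0}$ has a regular section on $O'$ that does not vanish at the base point. Its translates span a finite-dimensional algebraic $H_\C$-module $W$.

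Fix Hermitian metrics on $\LL$ and $\LL_\chi$, and a Riemannian metric on $X$. The latter induces a volume on $O$. The actions of $H$ on $W$, $\psi$, $\LL$, $\LL_\chi$ and $TX$ have moderate growth. So the identity $w(hx)=h\cdot(h^{-1}w)(x)$ gives
\[
|w(y)|\le C_w\,n(y)^p\quad(w\in W,\ y\in O),\qquad n(y):=\min\{\|h\|:h\in H,\ hx=y\},
\]
for some $p$. The function $n$ is semialgebraic and locally bounded on $O$. If $O$ is closed, then $n$ is bounded, and we put $W':=W$ and $m:=m_0$.

Otherwise, put $\partial O:=\overline O\setminus O$. Semialgebraic functions of one variable have polynomial growth, so $n(y)\le C\dist(y,\partial O)^{-q}$ for some $q$ \cite[Section 2.6]{BCR}. Let $J$ be the space of sections of $\LL^d$ on $X_\C$ that vanish on the Zariski boundary of $H_\C x$. We take $d$ so large that some element of $J$ does not vanish at $x$. Since $O$ is closed in $H_\C x\cap X$, this boundary contains $\partial O$. Hence the elements of $J$ are $O(\dist(\cdot,\partial O))$ on $X$. For an integer $e\ge pq$, let $W'$ be the span of the products $J^eW$, and put $m:=m_0+de$.

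In both cases $W'$ is a finite-dimensional algebraic module of sections of $\mathcal A\otimes\LL^m$. They are bounded on $O$, and they do not all vanish at $x$. A relatively compact semialgebraic submanifold has finite volume, so these sections define finite measures carried by $O$. We obtain a nonzero $H$-map from $W'\otimes\psi^{-1}$ to the dual of $I(\lambda^{-m}\otimes\chi)$. An irreducible submodule of its image has the form $(\tau\otimes\psi)^\vee$ with $\tau$ algebraic, and this gives the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Condition (c) implies (a) by Proposition \ref{upper} and Lemma \ref{growth}. Condition (a) implies (b), because every intertwining operator takes values in $C_r^\infty$ for some integer $r$.

Suppose that (c) fails. By Remark \ref{test}, there are uncountably many orientable orbits. There are only countably many pairs $(m,\tau)$ as in Proposition \ref{lower}, so one pair serves for uncountably many orbits. Nonzero measures carried by disjoint sets are linearly independent. This proves the last assertion of the theorem, and it shows that (b) fails.
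\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Condition (2) implies (1) by Theorem \ref{A} and Lemma \ref{quot}. If (1) holds, every representation in the $Q$-series has countable multiplicity in $C^\infty(G/H,\tau)$. Since $I(\eta\otimes\chi)$ has finite length, (b) follows, and hence (c).
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

\begin{proof}[Proof of Theorem \ref{B} 1)]
Let $V=M_2(\R)\oplus\R^2$, and let
\[
H:=\{(g,g')\in GL(2,\R)\times GL(2,\R):(\det g)^2\det g'=1\}
\]
act on $V$ by $(x_1,x_2)\mapsto(gx_1,g'x_2)$. This is a reductive algebraic subgroup of $SL(V)$. For $x_1$ of rank one, the line $\ker x_1$ is an invariant of the orbit. So there are infinitely many orbits on $\PP(V)$.

Each orbit with $\operatorname{rank}x_1=1$ contains a point $x=[x_1,x_2]$ with $x_1(\R^2)=\R e_1$ and $x_2\in\{0,e_1\}$. The elements
\[
c(t)=\bigl(\diag(1,t),\diag(1,t^{-2})\bigr)\in H\qquad(t\in\R^\times)
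\]
fix the vector $(x_1,x_2)$, so $\chi_x(c(t))=1$ for every $\chi\in\X(Q)$. Their weights on $T_x(Hx)$ are $t$ if $x_2=0$, and $t,1,t^{-2}$ if $x_2=e_1$. Hence $\ori_x(c(t))=\sgn t$, and the orbit is not $(\chi,1)$-orientable for any $\chi$.

Three orbits remain, and all are contracting.
\begin{itemize}
\item The orbit with $\det x_1\ne0$ and $x_2\ne0$ is open.
\item If $\det x_1\ne0$ and $x_2=0$, then $(t^{-1}I,t^2I)$ acts on the normal space by $t^3$.
\item If $x_1=0$ and $x_2=e_1$, then $(tI,\diag(1,t^{-4}))$ acts on the normal space by $t$.
\end{itemize}
Now (i$_Q$) follows from Corollary \ref{contract}, Lemma \ref{quot} and \eqref{Frob}.
\end{proof}

For 2) we need a lemma on four vectors in $U:=\R^3$. From now on, a distribution on an open subset of a vector space means a generalized function. We say that $u$ has \emph{type $\chi$} in the variable $v$ if $u(tv)=\chi(t)u(v)$ for all $t\in\R^\times$.

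The group $SL(U_\C)$ has finitely many orbits on a product of at most three copies of $\PP(U_\C)$ and $\PP(U_\C^*)$. So Fact \ref{complex} gives:
\begin{itemize}
\item[($*$)] Let $F$ be a product of at most three copies of $\PP(U)$ and $\PP(U^*)$. Let $\mathcal E$ be a vector bundle on $F$ that is homogeneous for the corresponding product of copies of $SL(U)$, and let $\rho$ be a finite-dimensional representation of $SL(U)$. Then the generalized sections of $\mathcal E\otimes\rho$ invariant under the diagonal $SL(U)$ form a finite-dimensional space.
\end{itemize}

\begin{Lemma}\label{four}
Let $\chi_1,\dots,\chi_4$ be characters of $\R^\times$ such that $\chi_1\chi_2\chi_3^{-1}\chi_4^{-1}$ is not algebraic. Let $\rho$ be a finite-dimensional representation of $SL(U)$. Then the $SL(U)$-invariant $\rho$-valued distributions $u(v_1,v_2,\xi_3,\xi_4)$ on $(U\setminus0)^2\times(U^*\setminus0)^2$, of type $\chi_j$ in the $j$-th variable, form a finite-dimensional space.
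\end{Lemma}

\begin{proof}
Multiplication by $\xi_3^{m}\otimes\xi_4^{m}\in S^mU^*\otimes S^mU^*$ is injective and equivariant, and it preserves the hypothesis. After changing $\rho$, we may therefore assume that the degrees of $\chi_3$ and $\chi_4$ have positive real part. By integration in polar coordinates, $u$ then extends to a distribution of the same type on $(U\setminus0)^2\times(U^*)^2$, tempered in $(\xi_3,\xi_4)$. This extension is unique, because a homogeneous distribution supported at the origin has negative degree. Hence it is invariant.

Its Fourier transform $\hat u(v_1,v_2,v_3,v_4)$ in $(\xi_3,\xi_4)$ is invariant, and it has types
\[
(\chi_1',\chi_2',\chi_3',\chi_4')=(\chi_1,\ \chi_2,\ \chi_3^{-1}|\cdot|^{-3},\ \chi_4^{-1}|\cdot|^{-3}).
\]
The product $\chi_1'\chi_2'\chi_3'\chi_4'$ is not algebraic.

A distribution that is homogeneous in $v_j$ and supported on $v_j=0$ involves only derivatives of $\delta(v_j)$ of one fixed order. Filtering by support and applying ($*$), we see that the distributions $\hat u$ vanishing on $(U\setminus0)^4$ form a finite-dimensional space. It remains to bound the restrictions to $(U\setminus 0)^4$.

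These restrictions are invariant $\rho$-valued functionals on $I(\chi)$ for the group $SL(U)^4$ and the flag variety $\PP(U)^4$. Here $\chi$ is given by the characters $\chi_j'|\cdot|^3$ of the scalars by which the stabilizer acts on the four lines. We apply Corollary \ref{contract} to the diagonal subgroup $SL(U)$.

Suppose first that the four lines of $x\in\PP(U)^4$ span a plane. Let $s(t)$ act by $t$ on this plane and by $t^{-2}$ on a complement. The orbit of $x$ fibers over the variety of planes in $U$. The element $s(t)$ acts trivially on the fiber through $x$, and by $t^{-3}$ on the two-dimensional tangent space of the base. So $\ori_x(s(t))=1$. On the other hand, $\chi_x(s(t))=t^{12}\prod_j\chi_j'(t)$ is not algebraic. Hence $x$ is not $(\chi,1)$-orientable.

The other configurations form finitely many orbits, and all of these are contracting.
\begin{itemize}
\item Four points in general position form an open orbit.
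\item Suppose that three distinct points lie on a projective line and the fourth does not. The element acting by $t^{-1}$ on the corresponding plane and by $t^2$ on the fourth line acts on the normal space by $t^3$.
\item Suppose that two points coincide at $p$ and the four lines span $U$, or that all four points coincide at $p$. The normal space is a sum of copies of $T_p\PP(U)$. The stabilizer contains an element acting by $t^{-2}$ on $p$ and by $t$ on a complement, and it acts on the normal space by $t^3$.
\end{itemize}
This completes the proof.
\end{proof}

We now construct the subgroup. Put $A:=\R^4$ and
\[
B:=B_1\oplus\dots\oplus B_5:=U\oplus\R\oplus U\oplus U^*\oplus U^*,\qquad V:=\Hom(A,B).
\]
Then $\dim V=52$. Let $R_u:=1+\bigoplus_{i<l}\Hom(B_l,B_i)\subset SL(B)$. Let $z(t)\in SL(B)$ act on $B_i$ by $t^{w_i}$, where
\[
(w_1,\dots,w_5)=(4,3,0,-2,-3).
\]
The group $SL(U)$ acts on $B$ diagonally. We define $H$ as the group of real points of the algebraic subgroup of $SL(V)$ generated by $SL(A)$, $SL(U)$, $R_u$ and the $z(t)$.

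\begin{proof}[Proof of Theorem \ref{B} 2)]
We use three auxiliary groups acting on $V$. With $D:=\{z(t):t>0\}$, put
\[
\Gamma_0:=GL(A)\times(D\ltimes R_u),\qquad
\Gamma:=\Gamma_0\rtimes\prod_iSL(B_i),\qquad
\widetilde H:=\Gamma_0\rtimes SL(U)\subset\Gamma.
\]

\emph{Step 1: the $\Gamma$-orbits.}
The image of $x\in V$ has an associated graded subspace for the flag $B_1\subset B_1\oplus B_2\subset\cdots$. The dimensions $k=(k_1,\dots,k_5)$ of its graded pieces satisfy $\sum k_i\le4$, and they classify the $\Gamma$-orbits $O_k$ on $V$. Taking the associated graded subspace defines a map
\[
O_k\to F_k:=\prod_i{\rm Gr}_{k_i}(B_i),
\]
whose fibers are the $\Gamma_0$-orbits. Write $A=A_0\oplus A_1\oplus\dots\oplus A_5$, and choose $x\in O_k$ that kills $A_0$ and embeds $A_i$ in $B_i$ for $i\ge1$. The normal space to $O_k$ at $x$ is
\begin{equation}\label{normal}
N=\bigoplus_{0\le i<l\le5}\Hom(A_i,B_l/xA_l).
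\end{equation}

The variety $F_k$ is a product of at most three projective planes, except when $k=(1,0,1,1,1)$. In that case $F_k=\PP(U)^2\times\PP(U^*)^2$. It carries the nonconstant $SL(U)$-invariant rational function
\[
\frac{\xi_4(v_1)\,\xi_5(v_3)}{\xi_4(v_3)\,\xi_5(v_1)}.
\]
So $H^\circ$, and hence $H$, has infinitely many orbits on $\PP(V)$.

\emph{Step 2: reduction to $F_k$.}
By Lemma \ref{quot} and Frobenius reciprocity, it suffices to prove $\dim\Hom_{H^\circ}(I(\chi),\tau)<\infty$ for all $\chi$ and all finite-dimensional $\tau$. An element of this space is a homogeneous $\tau$-valued distribution on $V\setminus0$, of finite order. It is equivariant under the subgroup of index two in $\widetilde H$ defined by $\det_A>0$.

After inducing the coefficients to $\widetilde H$ and passing to composition factors, it suffices to bound the $\widetilde H$-invariant distributions on $V\setminus 0$ with values in an irreducible finite-dimensional representation of $\widetilde H$. The normal subgroup $R_u$ is contracted by $D$, so it acts trivially in such a representation. The representation is therefore $\tau_0\otimes\rho$, where $\tau_0$ is an irreducible representation of $GL(A)\times D$ and $\rho$ is one of $SL(U)$. We extend $\tau_0$ trivially to $\Gamma$.

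Filter the invariant distributions by support and by transverse order $j$ along the finitely many orbits $O_k$. A transverse symbol is an invariant generalized section on $O_k$ with fiber $S^jN\otimes|\det N|\otimes\tau_0\otimes\rho$. By its $\Gamma_0$-invariance, it descends to an $SL(U)$-invariant generalized section on $F_k$ with fiber $\sigma_j\otimes\rho$, where
\[
\sigma_j:=\bigl(S^jN\otimes|\det N|\otimes\tau_0\bigr)^{\Gamma_0\cap\Gamma_x}.
\]
Here $\sigma_j$ is a representation of the stabilizer in $\prod_iSL(B_i)$ of the image of $x$ in $F_k$.

Put $w_0:=5$. For $t>0$, the element of $\Gamma_0$ that acts on $A_i$ by $t^{w_i}$ and on $B$ by $z(t)$ fixes $x$. Its weights on \eqref{normal} are $w_l-w_i<0$. Hence $\sigma_j=0$ for large $j$, and the filtration has only finitely many nonzero pieces. By ($*$), the pieces with $k\ne(1,0,1,1,1)$ are finite-dimensional.

\emph{Step 3: the orbit with $k=(1,0,1,1,1)$.}
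For $i\in\{1,3,4,5\}$, let $Q_i\subset SL(B_i)$ be the stabilizer of the line $xA_i$, and let $a_i$ be the character by which it acts on that line. We lift $\prod_iQ_i$ to $\Gamma_x$ by letting it act on $A_i$ through $a_i$. The space $B_i/xA_i$ has dimension two and determinant $a_i^{-1}$, while $B_2$ is a trivial line. So \eqref{normal} gives
\[
\det N=a_1^{-1}\prod_{\substack{i<l\\ i,l\in\{1,3,4,5\}}}a_i^{-2}a_l^{-1}=a_1^{-7}a_3^{-5}a_4^{-4}a_5^{-3}.
\]
The restriction of $\tau_0$ to $GL(A)$ is an algebraic representation twisted by $\omega\circ\det$, for some character $\omega$ of $\R^\times$. Hence each irreducible constituent of $\sigma_j$ is an algebraic representation twisted by $\prod_i\mu_i(a_i)$, where
\[
(\mu_1,\mu_3,\mu_4,\mu_5)=(\omega|\cdot|^{-7},\ \omega|\cdot|^{-5},\ \omega|\cdot|^{-4},\ \omega|\cdot|^{-3}).
\]
Whatever $\omega$ is, the character $\mu_1\mu_3\mu_4^{-1}\mu_5^{-1}=|\cdot|^{-5}$ is not algebraic.

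By highest weight theory, an irreducible algebraic representation of $Q_i$ embeds in the tensor product of an integer power of $a_i$ with a finite-dimensional representation of $SL(B_i)$. So the invariant generalized sections attached to each constituent of $\sigma_j$ embed in a space of the form considered in Lemma \ref{four}. The four types there are the $\mu_i^{-1}$, up to algebraic characters, so that lemma applies. Thus the remaining pieces are finite-dimensional as well.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{proofC}

In this section we drop the subscript $\C$. Groups and varieties are complex and defined over $\R$, and $Y(\R)$ denotes the set of real points of $Y$. Normal subgroups, quotients and extensions of split groups are split.

\begin{Definition}
An action of a split group $H$ on a variety $Y$ has \emph{property (S)} if the following holds: if $H(\R)$ has finitely many orbits on $Y(\R)$, then every $H$-orbit on $Y$ contains a real point whose stabilizer is split.
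\end{Definition}

It suffices to prove (S) for flag varieties of split groups, since then the complex orbits are no more numerous than the real ones. In proving (S), we may replace $H$ by its identity component, or by its image under a homomorphism through which the action factors. We may also decompose $Y$ into finitely many stable locally closed subvarieties defined over $\R$. Finally, the following is immediate from the definition.

\begin{Lemma}\label{fib}
Let $p:Y'\to Y$ be equivariant and surjective on real points. Suppose that $Y$ has (S), and that the action of $H_y$ on $p^{-1}(y)$ has (S) for every $y\in Y(\R)$ with split stabilizer. Then $Y'$ has (S).
\end{Lemma}

\begin{Proposition}\label{ind}
For every $n\ge0$, the following actions of a split group $H$ have (S).
\begin{itemize}
\item[$(V_n)$] Actions by affine maps on affine spaces of dimension at most $n$.
\item[$(S_n)$] The action of a connected reductive subgroup $H$ of a connected split reductive group $G$ on the semistable locus $X^{ss}$ in a flag variety $X$ of $G$ with $\dim X\le n$, for any ample $H$-linearized line bundle defined over $\R$.
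\item[$(F_n)$] The action of an arbitrary split subgroup $H$ of such a group $G$ on $X$ itself.
\end{itemize}
\end{Proposition}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. We may assume that $H$ is connected. Let $H_u$ be its unipotent radical, and $T$ a split maximal torus.

\emph{Proof of $(V_n)$.}
If the linear part of the action is reducible over $\R$, apply Lemma \ref{fib} to the quotient by an invariant subspace, and use $(V_{n-1})$. So assume that it is irreducible. Then $H_u$ acts by translations, either transitively or trivially. In the transitive case, the stabilizer of a real point maps onto $H/H_u$ with unipotent kernel, so it is split.

In the trivial case, the reductive group $H/H_u$ has a real fixed point, and we have a linear action on a vector space $V$. The origin has (S), and $\PP(V)$ has (S) by $(F_{n-1})$. On a fiber of $V\setminus0\to\PP(V)$, the stabilizer $H_y$ acts through a character. If this character has finite image, there are infinitely many real orbits. Otherwise the action is transitive, and its stabilizer is normal in $H_y$, hence split. Now apply Lemma \ref{fib}.

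\emph{A consequence of $(V_n)$.}
Let $X$ be as in $(F_n)$. Let $R\supset H$ be a parabolic subgroup of $G$ defined over $\R$, with unipotent radical $R_u$, and let $Y$ be an $R$-orbit on $X$. Since $G$ is split, $Y$ is defined over $\R$, and $Z:=Y/R_u$ is a flag variety of the split group $R/R_u$. Dividing $Y$ by the terms of the descending central series of $R_u$ factors $Y\to Z$ into a sequence of equivariant fibrations. Each fiber is homogeneous under a vector group normalized by its stabilizer in $R$. So it is an affine space on which this stabilizer acts by affine maps. By $(V_n)$ and Lemma \ref{fib} we obtain:
\begin{itemize}
\item[($\dagger$)] If an $H$-stable open subset of $Z$ has (S), then so has its preimage in $Y$.
\end{itemize}

\emph{Proof of $(S_n)$.}
Assume that $X^{ss}$ is nonempty and has finitely many real orbits. Its real points are Zariski dense, so $H$ has a dense orbit, and $X^{ss}/\!/H$ is a point. Thus $X^{ss}$ is a smooth affine variety with a unique closed orbit $C$. By Luna's slice theorem \cite{Luna}, for $z\in C$ the group $H_z$ is reductive and
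\begin{equation}\label{Luna}
X^{ss}\simeq H\times_{H_z}N_z,\qquad N_z=T_zX/T_zC,\qquad \C[N_z]^{H_z}=\C.
\end{equation}

We first find a real point of $C$ with split stabilizer. Choose $z\in C$ so that a maximal torus $T'$ of $H_z$ lies in $T$. Then $T'$ is defined and split over $\R$. A vector of $N_z$ fixed by the maximal torus $T'$ has a closed $H_z$-orbit. The origin is the only closed orbit, so $N_z^{T'}=0$. It follows that $C$ contains a neighborhood of $z$ in the fixed locus $X^{T'}$. Every component of $X^{T'}$ is a flag variety of the split group $Z_G(T')$, and so has Zariski dense real points. Hence we may take $z$ to be real and fixed by $T'$. Its stabilizer has rank $\dim T'$, so it is split.

For real $z$, Luna's construction can be carried out over $\R$. Indeed, choose an $H_z$-equivariant morphism $X^{ss}\to T_zX$ over $\R$ that sends $z$ to $0$ and has the identity as its differential. Choose also a real $H_z$-stable complement $N_z$ to $T_zC$. The slice is the component through $z$ of the preimage of $N_z$. So \eqref{Luna} is defined over $\R$. Then $H_z(\R)$ has finitely many orbits on $N_z(\R)$, and $(V_n)$ finishes the proof.

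\emph{Proof of $(F_n)$.}
We may assume that $G$ acts faithfully on $X$.

Suppose first that $H_u\ne1$. By the theorem of Borel and Tits \cite{BT}, $H$ lies in a parabolic subgroup $R$ defined over $\R$ with $H_u\subset R_u$. In particular $R\ne G$, so $R$ is the parabolic subgroup defined by a nontrivial cocharacter $\beta$. For each of the finitely many $R$-orbits $Y$, the variety $Z=Y/R_u$ is isomorphic to a component of the fixed locus $X^\beta\ne X$. So $\dim Z<n$, and we conclude by $(F_{n-1})$ and ($\dagger$).

Now suppose that $H$ is reductive, and use the anticanonical linearization. The set $X^{ss}$ has (S) by $(S_n)$. Its complement is the finite union of the Hesselink--Kirwan--Ness strata \cite[Sections 12--13]{Kirwan}. Each of these has the form $H\times_{P}Y^{ss}$, with the following data:
\begin{itemize}
\item $\beta$ is a cocharacter of $T$, and $P\subset H$ is the parabolic subgroup it defines;
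\item $Z$ is a component of $X^\beta$, and $Z^{ss}$ is its semistable locus for $Z_H(\beta)$, with respect to a power of the linearization twisted by a character;
\item $Y^{ss}=\{y\in X:\lim_{t\to0}\beta(t)y\in Z^{ss}\}$.
\end{itemize}
All of these data are defined over $\R$, because $T$ and $G$ are split.

Let $R\supset P$ be the parabolic subgroup of $G$ defined by $\beta$. The attracting set $Y$ of $Z$ is an $R$-orbit, and $Y/R_u=Z$ is a flag variety of $Z_G(\beta)$. The group $P$ acts on $Z$ through $Z_H(\beta)$, so $Z^{ss}$ has (S) by $(S_n)$. By ($\dagger$), the action of $P$ on $Y^{ss}$ has (S).

Finally, the $H$-orbits on $H\times_PY^{ss}$ correspond to the $P$-orbits on $Y^{ss}$, with the same stabilizers. Distinct $P(\R)$-orbits on $Y^{ss}(\R)$ lie in distinct $H(\R)$-orbits. Hence the stratum has (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion follows from $(F_n)$, and the second from Fact \ref{complex}.
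\end{proof}

\begin{proof}[Proof of Corollary \ref{solv}]
We return to the notation of the introduction. If (iii$_Q$) holds, apply Theorem \ref{C} and Fact \ref{complex}.

Otherwise, choose a point $x$ in a non-rigid stratum. The quotient of $H_\C$ by its unipotent radical is a torus. The character $\det T_x(H_\C x)$ of $(H_\C)_x$ factors through the image of $(H_\C)_x$ in this torus, so it extends to an algebraic character $\delta$ of $H_\C$. Then $|\delta|\ori_x=\delta$ on $H_x$, so $x$ is $(1,|\delta|)$-orientable. By Remark \ref{test} and Theorem \ref{A}, some $I(\eta)$ has infinite multiplicity in some $C^\infty(G/H,\tau\otimes|\delta|)$. The same then holds for one of its irreducible subquotients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A.~Aizenbud and D.~Gourevitch, Finite multiplicities beyond spherical spaces, with an appendix by I.~Karshon, arXiv:2109.00204.

\bibitem{BK} J.~Bernstein and B.~Kr\"otz, Smooth Fr\'echet globalizations of Harish-Chandra modules, Israel J. Math. 199 (2014), 45--111.

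\bibitem{Bien} F.~Bien, Orbits, multiplicities and differential operators, Contemp. Math. 145 (1993), 199--227.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, Real Algebraic Geometry, Springer, 1998.

\bibitem{BT} A.~Borel and J.~Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, Invent. Math. 12 (1971), 95--104.

\bibitem{Bruhat} F.~Bruhat, Sur les repr\'esentations induites des groupes de Lie, Bull. Soc. Math. France 84 (1956), 97--205.

\bibitem{vDM} G.~van Dijk and V.~F.~Molchanov, Tensor products of maximal degenerate series representations of the group $SL(n,\R)$, J. Math. Pures Appl. 78 (1999), 99--119.

\bibitem{Jantzen} J.~C.~Jantzen, Einh\"ullende Algebren halbeinfacher Lie-Algebren, Springer, 1983.

\bibitem{Kirwan} F.~Kirwan, Cohomology of Quotients in Symplectic and Algebraic Geometry, Princeton Univ. Press, 1984.

\bibitem{Kob} T.~Kobayashi, Shintani functions, real spherical manifolds, and symmetry breaking operators, Dev. Math. 37 (2014), 127--159.

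\bibitem{KO} T.~Kobayashi and T.~Oshima, Finite multiplicity theorems for induction and restriction, Adv. Math. 248 (2013), 921--944.

\bibitem{KS} T.~Kobayashi and B.~Speh, Symmetry Breaking for Representations of Rank One Orthogonal Groups, Mem. Amer. Math. Soc. 238 (2015).

\bibitem{KV} J.~A.~C.~Kolk and V.~S.~Varadarajan, On the transverse symbol of vectorial distributions and some applications to harmonic analysis, Indag. Math. 7 (1996), 67--96.

\bibitem{KSch} B.~Kr\"otz and H.~Schlichtkrull, Finite orbit decomposition of real flag manifolds, arXiv:1307.2375.

\bibitem{Luna} D.~Luna, Slices \'etales, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Och} H.~Ochiai, A D-module approach to invariant distributions with finitely many orbits, arXiv:2402.17340.

\bibitem{Ric} R.~W.~Richardson, Deformations of Lie subgroups and the variation of isotropy subgroups, Acta Math. 129 (1972), 35--73.

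\bibitem{T1} T.~Tauchi, Dimension of the space of intertwining operators from degenerate principal series representations, Selecta Math. (N.S.) 24 (2018), 3649--3662.

\bibitem{T2} T.~Tauchi, Relationship between orbit decomposition on the flag varieties and multiplicities of induced representations, Proc. Japan Acad. Ser. A 95 (2019), 75--79.

\bibitem{T3} T.~Tauchi, A generalization of the Kobayashi--Oshima uniformly bounded multiplicity theorem, arXiv:2108.02139.

\bibitem{T4} T.~Tauchi, Multiplicity of a degenerate principal series for homogeneous spaces with infinite orbits, Proc. Amer. Math. Soc. 150 (2022), 849--856.

\bibitem{Vogan} D.~A.~Vogan, Representations of Real Reductive Lie Groups, Birkh\"auser, 1981.

\end{thebibliography}

\end{document}
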